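# Gravity in Any Dimension as the General Large N Solution of a Background Independent Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a polynomial, metric-free term to a constrained BF matrix model and classify the large $N$ classical solutions of the resulting model in every dimension $D\ge3$. No ansatz is made for the matrices, and only bounds on their nested commutators are assumed. If the bounds are quasi-analytic, the large $N$ limits are exactly the translation invariant ensembles of solutions of the first-order Einstein equations that obey bounds of the same type. The condition of quasi-analyticity is sharp. Every compact region of every Einstein manifold is realized by explicit finite matrices, which satisfy the equations of motion up to $O(N^{-1/D})$ in operator norm. The results extend to Lovelock gravity and to Yang–Mills matter.

## 1. Introduction

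Matrix models [1, 2] replace space-time by a finite set of hermitian matrices. If such a model is to describe gravity, its action should contain no space-time metric, and general relativity should follow from its equations of motion. The second demand has two parts. Every Einstein geometry should come from a matrix solution, and every matrix solution should describe Einstein geometry.

Oda [3] met the first demand with the BF matrix model $\varepsilon\,\mathrm{Tr}\,X\cdots XB$, which exists in any dimension. By expressing $B$ through a vierbein he obtained the four-dimensional Palatini action reduced to a point. He also proposed adding a multiplier term that turns this special solution into the general one, and asked whether this can be done in higher dimensions. In continuum field theory the question was answered by Freidel, Krasnov and Puzio [4]. Their argument takes a manifold and commuting fields as given, and a matrix model provides neither.

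Later work has found gravity in matrix models in several ways. A noncommutative Palatini matrix model was studied in [5]. Smolin [6] obtained four-dimensional Plebanski gravity from a cubic model by a compactification ansatz that discards higher powers of the derivative operators. Hanada, Kawai and Kimura [7] showed that the IIB equations become the Einstein equations when the matrices are taken to be covariant derivatives, although a general matrix then contains infinitely many other fields. Hattori, Seko and Tsuchiya [8] recently regularized these derivatives by finite matrices on closed Kähler manifolds. Gravity also appears in effective theories around particular IIB backgrounds [9, 10]. All these results start from an ansatz or a background. To our knowledge, no matrix model has been proved to satisfy both parts of the second demand.

In this paper we construct a model that does, in the sense made precise in Theorems 2 and 3. The main idea is to impose finitely many commutator conditions through a term quadratic in them. Hermiticity then forces all the infinitely many remaining commutators to vanish, and the added term exerts no force on the fields.

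Several ingredients are borrowed. Representing translations by matrices is the idea of large $N$ reduction [11]. Our constraints and bounds are modelled on the first-order and regularity axioms of Connes [12]. It is known that an analytic hermitian matrix or operator function which commutes with its derivative has mutually commuting values [13], and we need a large $N$ version of this fact for many fields and variables. The use of pull-backs to produce degenerate solutions of first-order gravity is due to Horowitz [14].

In section 2 we introduce the added term for an arbitrary polynomial Lagrangian and classify the solutions. In section 3 we apply the result to the BF matrix model and obtain general relativity. Section 4 treats higher curvature terms and matter, and section 5 discusses the scope of the results.

## 2. The constrained matrix model

Consider hermitian $N\times N$ matrices $P_\mu$ $(\mu=0,\dots,D-1)$ and finitely many further hermitian matrices $\phi^I$. Put
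$$\delta_\mu=i[P_\mu,\,\cdot\,],\qquad F_{\mu\nu}=i[P_\mu,P_\nu],$$
and let $C^A$ run over the hermitian matrices
$$F_{\mu\nu},\qquad i[\phi^I,\phi^J],\qquad i[\phi^I,\delta_\mu\phi^J].\tag{2.1}$$

Let $L$ be a hermitian noncommutative polynomial in the letters $\phi^I,\delta_\mu\phi^I,F_{\mu\nu}$. Its *commutative image* is obtained by letting the letters commute. We assume that this image does not involve $F$. It is then an ordinary Lagrangian $\ell(u,\partial u)$ for real fields $u^I$, whose Euler–Lagrange expressions we denote by $\mathcal E_I$. Our action is
$$S=\mathrm{Tr}\left(L+\Psi_{AA'}C^AC^{A'}\right),\tag{2.2}$$
where $\Psi_{AA'}=\Psi_{A'A}$ are hermitian multipliers. The added term requires no metric. The action is invariant under $U(N)$ and under the local translation $P_\mu\to P_\mu+V_\mu\mathbf 1$ of [3], with $V_\mu$ any real c-number function of the matrices.

Let $G_I$, $G^\mu_I$ and $G^{\mu\nu}=-G^{\nu\mu}$ be the cyclic derivatives of $S$ with respect to the letters $\phi^I$, $\delta_\mu\phi^I$ and $F_{\mu\nu}$. Variation of $\Psi$, $\phi$ and $P$ gives
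$$\{C^A,C^{A'}\}=0,\qquad G_I-\delta_\mu G^\mu_I=0,\qquad i[\phi^I,G_I^\mu]+\delta_\nu G^{\mu\nu}=0.\tag{2.3}$$

We write $\tau=N^{-1}\mathrm{Tr}$ and $\|a\|_2^2=\tau(a^\dagger a)$, and $\|a\|$ denotes the operator norm. Cyclicity of the trace gives, with no sums,
$$\|\delta_\mu\phi^I\|_2^2=i\,\tau\!\left(P_\mu[\phi^I,\delta_\mu\phi^I]\right)\le\|P_\mu\|\;\|[\phi^I,\delta_\mu\phi^I]\|_2 .\tag{2.4}$$
An exact solution at finite $N$ has $C^A=0$, and hence $\delta_\mu\phi^I=0$. Like the brane solutions of [2], nonconstant fields therefore appear only as $N\to\infty$, with $P_\mu$ unbounded.

We call a sequence of configurations with $N\to\infty$ *regular* if, for each $k\ge0$, the result of applying $\delta_{\mu_1}\cdots\delta_{\mu_k}$ to $\phi$, $F$ or $\Psi$ is bounded in operator norm uniformly in $N$. For bounded sequences we write $a\approx a'$ if $\|a-a'\|_2\to0$, and we call $a$ *null* if $a\approx0$. A *large $N$ solution* is a regular sequence for which the left sides of (2.3) are null.

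Regularity assumes neither commutativity nor locality. For example, if the $P_\mu$ are diagonal with eigenvalues on a lattice, it allows all bounded matrices that connect lattice points at bounded distance. These include nonabelian fields and fields with arbitrary momentum dependence.

For a multi-index $\alpha$ we put $\phi^I_\alpha=\delta_0^{\alpha_0}\cdots\delta_{D-1}^{\alpha_{D-1}}\phi^I$. We define $\mathcal E_I(\phi)$ by substituting $\phi_\alpha$ for $\partial^\alpha u$, with any fixed ordering of factors.

**Theorem 1.** *A regular sequence is a large $N$ solution if and only if $C^A\approx0$ and $\mathcal E_I(\phi)\approx0$. In that case $[\phi^I_\alpha,\phi^J_\beta]\approx0$ for all $\alpha,\beta$.*

*Proof.* Let $\mathcal A$ be the $*$-algebra of sequences generated by $\phi,F,\Psi$ and their repeated $\delta$-derivatives. Its elements are bounded, so its null elements form an ideal. This ideal is stable under $\delta_\mu$, because
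$$\|\delta_\mu a\|_2^2=-\tau(a^\dagger\delta_\mu^2a)\le\|a\|_2\,\|\delta_\mu^2a\|.$$
Since $\|C^A\|_2^2\le\|(C^A)^2\|_2$, the first equation of (2.3) is equivalent to $C^A\approx0$. We assume this from now on. The $\delta_\mu$ then commute up to null terms, since $[\delta_\mu,\delta_\nu]a=i[F_{\mu\nu},a]$.

Consider the subalgebra
$$\mathcal C=\{a\in\mathcal A:\ [\phi^I,a]\approx0\ \text{ for all } I\}.$$
It contains $\phi^I$, $\delta_\mu\phi^I$ and all null elements. We claim that it is stable under $\delta_\mu$. For $a\in\mathcal C$, differentiating $[\phi^I,a]\approx0$ gives
$$[\phi^I,\delta_\mu a]\approx-[\delta_\mu\phi^I,a].$$
The right side belongs to $\mathcal C$, so $[\phi^I,[\phi^I,\delta_\mu a]]\approx0$. Because $\phi^I$ is hermitian,
$$\|[\phi^I,\delta_\mu a]\|_2^2=\tau\!\left((\delta_\mu a)^\dagger\,[\phi^I,[\phi^I,\delta_\mu a]]\right)\to0,\tag{2.5}$$
which proves the claim.

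Now let $\mathcal Z$ consist of those $z\in\mathcal C$ for which $[z,a]\approx0$ for every $a\in\mathcal C$. It contains $\phi^I$ by the definition of $\mathcal C$. It is stable under $\delta_\mu$, since $[\delta_\mu z,a]=\delta_\mu[z,a]-[z,\delta_\mu a]$. Hence it contains every $\phi^I_\alpha$, and these commute up to null terms.

It remains to examine the last two equations of (2.3). Every contribution of the added term to a $G$ retains a factor $C^A$, so it is null together with its $\delta$-derivatives. The contributions of $L$ to $G_I$, $G_I^\mu$ and $G^{\mu\nu}$ have the commutative images $\partial\ell/\partial u^I$, $\partial\ell/\partial(\partial_\mu u^I)$ and $0$. The third equation therefore holds automatically, and the second reads $\mathcal E_I(\phi)\approx0$. ∎

Theorem 1 concerns the derivatives of the fields at one point. To obtain fields on an extended space we define, as in [11],
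$$a(x)=U_xa=e^{ix\cdot P}a\,e^{-ix\cdot P},\qquad x\in\mathbf R^D.$$
Nothing in the action requires fields at different points to commute. Whether they must do so depends on the growth of the nested commutators.

A *weight* is a log-convex sequence $m_k$ with $m_0=1$ and $m_k\ge k!$. Log-convexity implies $m_jm_{k-j}\le m_k$. A regular sequence is *of class $m$* if there is a constant $c$ such that
$$\|\delta_{\mu_1}\cdots\delta_{\mu_k}\phi^I\|\le c_k:=c^{k+1}m_k\qquad\text{for all }k,N.\tag{2.6}$$
Every regular sequence belongs to some class.

A weight is *quasi-analytic* if $\sum m_k/m_{k+1}=\infty$. An example is the analytic weight $m_k=k!$. We use the Denjoy–Carleman theorem [15], which concerns smooth functions on $\mathbf R$ with $|g^{(k)}|\le c^{k+1}m_k$ for some $c$. If $m$ is quasi-analytic, such a function is zero whenever its Taylor series at one point is zero. Otherwise there are nonzero such functions with compact support.

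Let $\Omega_c$ be the space of smooth real fields $u^I$ on $\mathbf R^D$ with $|\partial^\alpha u^I|\le c_{|\alpha|}$. It is compact and metrizable under locally uniform convergence of all derivatives. An *ensemble of class $m$* is a translation invariant probability measure $\nu$ on some $\Omega_c$ that is concentrated on solutions of $\mathcal E_I(u)=0$. We say that a sequence of matrices *converges to $\nu$* if
$$\tau\!\left(\phi^{I_1}(x_1)\cdots\phi^{I_k}(x_k)\right)\ \longrightarrow\ \int u^{I_1}(x_1)\cdots u^{I_k}(x_k)\,d\nu(u)\tag{2.7}$$
for all indices and points. By the Stone–Weierstrass theorem these limits determine $\nu$.

**Theorem 2.** *(a) If $m$ is quasi-analytic, every large $N$ solution of class $m$ has a subsequence converging to an ensemble of class $m$.*

*(b) For any weight $m$, every ensemble of class $m$ is the limit of a large $N$ solution of class $m$ with $F=\Psi=0$.*

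*Proof of (a).* For hermitian $H,H'$, Duhamel's formula gives $\|e^{iH}e^{iH'}-e^{i(H+H')}\|_2\le\frac12\|[H,H']\|_2$. Since $F\approx0$, it follows that
$$U_xU_ya\approx U_{x+y}a\tag{2.8}$$
for bounded $a$. Let $\hat\mu$ denote the $\mu$-th unit vector. Combining (2.8) with Taylor's formula for $U_{t\hat\mu}$, we obtain
$$\phi_\alpha(x+t\hat\mu)-\phi_\alpha(x)-t\,\phi_{\alpha+\hat\mu}(x)\approx r,\qquad\|r\|\le\tfrac12t^2c_{|\alpha|+2}.\tag{2.9}$$

We first prove commutativity at separated points. Fix $x,I,J$ and set
$$g_N(t)=\|[\phi^I(tx),\phi^J]\|_2^2.$$
The $k$-th derivative of the commutator is $[U_{tx}(x\cdot\delta)^k\phi^I,\phi^J]$. By (2.6) and the Leibniz rule,
$$|g_N^{(k)}(t)|\le4c^4\,(2c|x|_1)^k\,m_k .$$
By the Arzelà–Ascoli theorem, every subsequence of $g_N$ has a further subsequence that converges locally uniformly with all derivatives. The limit obeys the same bounds, and its Taylor series at $t=0$ vanishes by Theorem 1. It is therefore zero by the Denjoy–Carleman theorem, so $g_N\to0$.

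With (2.8) this gives $[\phi^I(x),\phi^J(y)]\approx0$. Dividing (2.9) by $t$, and letting first $N\to\infty$ and then $t\to0$, we find by induction on $|\alpha|+|\beta|$ that
$$[\phi^I_\alpha(x),\phi^J_\beta(y)]\approx0.\tag{2.10}$$

Next we construct the measure. Choose a subsequence along which $\tau$ converges on every word in the countably many letters $\phi^I_\alpha(x)$, $x\in\mathbf Q^D$. The limit is a positive functional. In its GNS representation the letters are self-adjoint operators of norm at most $c_{|\alpha|}$, and they commute by (2.10). Their joint spectral measure turns them into real random variables $\xi^I_\alpha(x)$.

Suppose that a real polynomial $q$, evaluated on the matrices, differs by a null sequence from a sequence of norm at most $\epsilon$. Then the expectation of $q(\xi)^{2n}$ is at most $\epsilon^{2n}$ for every $n$, so $|q(\xi)|\le\epsilon$ almost surely. Applied to (2.9), this shows that almost surely
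$$|\xi_\alpha(x+t\hat\mu)-\xi_\alpha(x)-t\,\xi_{\alpha+\hat\mu}(x)|\le\tfrac12t^2c_{|\alpha|+2}$$
for all rational $x$ and $t$. Thus each $\xi_\alpha$ is Lipschitz and extends to $\mathbf R^D$, and the same inequality gives $\partial_\mu\xi_\alpha=\xi_{\alpha+\hat\mu}$. Hence $u=\xi_0$ lies in $\Omega_c$. Let $\nu$ be its law.

Applying the same observation with $\epsilon=0$ to $U_x\mathcal E_I(\phi)\approx0$ shows that $u$ almost surely solves the field equations. Equation (2.7) holds at rational points by construction. It extends to all points because $\limsup_N\|\phi(x)-\phi(y)\|_2\le c_1|x-y|_1$. Translation invariance follows from (2.8) and $\tau\circ U_x=\tau$.

*Proof of (b).* Consider first smooth functions on a torus of period $b$. Let $\Pi$ project onto the Fourier modes labelled by $\{1,\dots,n\}^D$. On its range we take $P_\mu=-i\partial_\mu$ and the Toeplitz matrices $T(u)=\Pi u\Pi$. Then $F=0$, and
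$$\delta_\mu T(u)=T(\partial_\mu u),\qquad U_xT(u)=T(u(\cdot+x)),\qquad\|T(u)\|\le\sup|u|.$$
Moreover $\tau(T(u))$ is the mean of $u$. A shift by $j$ moves at most a fraction $|j|_1/n$ of the modes out of the cube, so
$$\|T(u)T(v)-T(uv)\|_2^2\le\frac{\sup|u|^2}{n}\sum_j|j|_1\,|\hat v_j|^2\to0.\tag{2.11}$$
As in Szegő's theorem, traces of words therefore converge to means of products.

A general $u\in\Omega_c$ must first be made periodic. Let $\rho$ be the standard Gaussian density, and put
$$\zeta=1_{[0,b]^D}*\rho,\qquad u_b(x)=\sum_{j\in\mathbf Z^D}(\zeta u)(x+bj).$$
We have $\sum_j\zeta(x+bj)=1$ and
$$\sum_j|\partial^\beta\zeta(x+bj)|\le\|\partial^\beta\rho\|_{L^1}\le\sqrt{\beta!}\le m_{|\beta|}.$$
The Leibniz rule then gives $u_b\in\Omega_{c+1}$.

For $x\in[\sqrt b,b-\sqrt b]^D$, the terms with $j\ne0$ in the last sum are together bounded by a Gaussian tail. On this cube each derivative of $u_b-u$ therefore tends to zero as $b\to\infty$, uniformly in $u$. Let $q$ be a polynomial in finitely many values of the field and its derivatives. Since the cube fills a fraction of the period cell tending to one, translation invariance of $\nu$ gives
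$$\int d\nu(u)\ b^{-D}\!\int_{[0,b]^D}q\big(u_b(\cdot+x)\big)\,dx\ \longrightarrow\ \int q\,d\nu .$$

Enumerate the words in the letters $\phi^I_\alpha(x)$ with $x$ rational. At stage $s$, first choose $b$ large. Then approximate $\nu$ weakly by an equally weighted average of finitely many fields $u$. Finally take the direct sum of their matrices $T(u_b)$, with $n\ge s$ large and $\Psi=0$. These choices can be made so that the first $s$ traces lie within $1/s$ of their $\nu$-values.

The resulting sequence is of class $m$, and it converges to $\nu$ at all points by the Lipschitz bound used in (a). The numbers $\|C^A\|_2^2$ and $\|\mathcal E_I(\phi)\|_2^2$ are linear combinations of the enumerated traces, and their $\nu$-values are zero. By Theorem 1 the sequence is a large $N$ solution. ∎

## 3. The BF matrix model for gravity

Fix $D\ge3$, a constant $\Lambda$, and an internal Clifford algebra $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ of any signature. We denote the scalar part of a Clifford element by $\langle\cdot\rangle$. We use the notation of differential forms, in which the anticommuting symbols $dx^\mu$ only record contraction with $\varepsilon^{\mu_1\cdots\mu_D}$.

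The matrices $\phi^I$ are now the components of one-forms $e^a$ and $\omega^{ab}$, a $(D-2)$-form $B_{ab}$ and a two-form $\Phi^{ab}$. The last three are antisymmetric in $a,b$. Define
$$X=P_\mu dx^\mu-\tfrac i4\,\omega^{ab}\gamma_{ab},\qquad B=2B_{ab}\gamma^{ab},\qquad\Sigma_{a_1\cdots a_p}=\frac{\epsilon_{a_1\cdots a_D}\,e^{a_{p+1}}\cdots e^{a_D}}{(D-p)!},$$
and write $\Sigma$ for the case $p=0$. The action is
$$S=\mathrm{Re}\,\mathrm{Tr}\Big[\langle XXB\rangle-\Phi^{ab}(B_{ab}-\Sigma_{ab})-2\Lambda\Sigma\Big]+\mathrm{Tr}\,\Psi_{AA'}C^AC^{A'},\tag{3.1}$$
where the coefficient of $dx^0\cdots dx^{D-1}$ is taken in the bracket.

The first term is the BF matrix action of [3] with $n=2$. No space-time metric occurs, and in addition to the symmetries of section 2 the action has a rigid $SL(D,\mathbf R)\times SO(\eta)$ invariance. The last term is chosen quadratic in $C^A$ for a reason. The kinetic term has the form $\mathrm{Tr}\,P[\omega,B]$, so a multiplier coupled linearly to $[\omega,B]$ would absorb it by a shift.

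With $d=dx^\mu\delta_\mu$ we have
$$XX=-\tfrac i2F_{\mu\nu}dx^\mu dx^\nu-\tfrac14\,d\omega^{ab}\gamma_{ab}-\tfrac1{16}\,\omega^{ab}\omega^{cd}\gamma_{ab}\gamma_{cd}.\tag{3.2}$$
The commutative image of the last two terms is $-\frac14R^{ab}\gamma_{ab}$, where $R^{ab}=d\omega^{ab}+\omega^a{}_c\,\omega^{cb}$. The first term is a Clifford scalar and drops out of $\langle XXB\rangle$. Hence (3.1) has the form (2.2), with
$$\ell=R^{ab}B_{ab}-\Phi^{ab}(B_{ab}-\Sigma_{ab})-2\Lambda\Sigma .$$

Varying $\Phi$, $B$, $\omega$ and $e$, and using the first two equations in the last two, we find
$$B_{ab}=\Sigma_{ab},\qquad\Phi^{ab}=R^{ab},\qquad\Theta^c\,\Sigma_{abc}=0,\qquad R^{ab}\Sigma_{abc}=2\Lambda\Sigma_c .\tag{3.3}$$
Here $\Theta^c=de^c+\omega^c{}_d\,e^d$ is the torsion. By Theorem 1, every large $N$ solution obeys (3.3) up to null terms, whatever its class.

**Theorem 3.** *(a) For quasi-analytic $m$, the limits of the large $N$ solutions of (3.1) of class $m$ are exactly the ensembles of class $m$ of solutions of (3.3). For almost every member of such an ensemble, $g=\eta_{ab}e^a\otimes e^b$ satisfies the Einstein equations with cosmological constant $\Lambda$ wherever $\det e\neq0$. On that set $\omega$, $B$ and $\Phi$ are determined by $e$.*

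*(b) Let $(\mathcal M,g)$ be a connected smooth $D$-dimensional solution of these Einstein equations with signature $\eta$, and let $K\subset\mathcal M$ be compact. There is a smooth map $h:T^D\to\mathcal M$ such that every point of $K$ has a preimage at which $h$ is a local diffeomorphism. There is also a large $N$ solution that converges to the average over translations of a periodic solution of (3.3) with metric $h^*g$. If $g$ is analytic, the map and the class of the solution can be taken analytic.*

*(c) The geometry $h^*g$ is also realized by a large $N$ solution with $N=n^D$ and $\|P_\mu\|\le n/2\pi$, for which all $C^A$ and all left sides of (2.3) are $O(1/n)$ in operator norm. Under this bound on $P_\mu$, no sequence with a nonconstant limit has all $\|C^A\|_2=o(1/n)$.*

*Proof of (a).* The first statement is Theorem 2. Where $e$ is invertible, put $\Theta^c=\frac12\Theta^c{}_{ab}e^ae^b$ and $t_a=\Theta^c{}_{ac}$. The third equation of (3.3) becomes
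$$\Theta^d{}_{ab}+t_b\delta^d_a-t_a\delta^d_b=0.$$
Its trace gives $(D-2)t_a=0$, so the torsion vanishes and $\omega$ is the Levi-Civita connection. The identity
$$R^{ab}\Sigma_{abc}=-2\left(\mathrm{Ric}^d{}_c-\tfrac12R\,\delta^d_c\right)\Sigma_d\tag{3.4}$$
turns the fourth equation into the Einstein equations. The first two equations fix $B$ and $\Phi$.

*Proof of (b).* Let $\mathcal F$ be a connected component of the orthonormal frame bundle. It projects onto $\mathcal M$. On $\mathcal F$ take $e^a$ to be the canonical one-form and $\omega^{ab}$ the Levi-Civita connection form, and put $B_{ab}=\Sigma_{ab}$ and $\Phi^{ab}=R^{ab}$. By the structure equations and (3.4), these globally defined forms satisfy (3.3).

The equations (3.3) involve only $d$ and the exterior product. The pull-back of these forms by any smooth map $f:T^D\to\mathcal F$ is therefore a periodic solution $u$. Its metric is $h^*g$, where $h$ is the projection of $f$ to $\mathcal M$.

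To choose $f$, cover $K$ by the interiors of finitely many closed coordinate balls, each with a section into $\mathcal F$. Map disjoint closed balls of $T^D$ diffeomorphically onto these sections. In a thin shell around each ball, contract the boundary sphere to the centre of the section, and then follow a path to a fixed base point of $\mathcal F$. Send the rest of the torus to the base point. This map is continuous. It can be smoothed without change on slightly smaller balls whose images still cover $K$.

If $g$ is analytic, then $\mathcal F$ is an analytic manifold, and it has a closed analytic embedding in Euclidean space [16]. Truncate the Fourier series of $f$ there and project back along a tubular neighbourhood. This gives analytic maps arbitrarily $C^1$-close to $f$. The required covering property is stable under such perturbations.

In either case $u$ lies in some $\Omega_c$ for a suitable weight, which can be taken to be $k!$ in the analytic case. The average over its translates is an ensemble, and Theorem 2(b) applies.

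*Proof of (c).* Take the period of $u$ to be $2\pi$. Clock and shift matrices [17] provide unitaries $W_{rs}$ on $(\mathbf C^n)^{\otimes D}$, for $r,s\in\mathbf Z^D$, with
$$W_{rs}^\dagger=W_{-r,-s},\qquad W_{rs}W_{r's'}=e^{i\pi(s\cdot r'-r\cdot s')/n}\,W_{r+r',s+s'}.$$
For a smooth function $a=\sum\hat a_{rs}e^{i(r\cdot x+s\cdot p)}$ on $T^{2D}$, put $Q(a)=\sum\hat a_{rs}W_{rs}$. For each $k$-form among the fields we set
$$\phi_{\mu_1\cdots\mu_k}=Q\big(\cos p_{\mu_1}\cdots\cos p_{\mu_k}\;u_{\mu_1\cdots\mu_k}(x)\big),\qquad P_\mu=\frac n{2\pi}Q(\sin p_\mu),\qquad\Psi=0.\tag{3.5}$$

The multiplication law gives
$$\delta_\mu W_{rs}=\frac{in}{2\pi}\sin\frac{\pi r_\mu}{n}\,\big(W_{r,s+\hat\mu}+W_{r,s-\hat\mu}\big).$$
Since Fourier coefficients decay rapidly, we obtain in operator norm
$$Q(a)Q(a')=Q(aa')+O(n^{-1}),\qquad\delta_\mu Q(a)=Q(\cos p_\mu\,\partial_\mu a)+O(n^{-2}).\tag{3.6}$$
The second estimate holds in the same way for repeated $\delta$'s, so the sequence is regular.

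For fixed $(x,p)$, pull $u$ back by the affine map $y^\mu\mapsto x^\mu+y^\mu\cos p_\mu$. The result again solves (3.3). Its value at $y=0$ is the function inside $Q$ in (3.5), and $\partial/\partial y^\mu$ acts as $\cos p_\mu\,\partial_\mu$. By (3.6), each $C^A$ and each left side of (2.3) therefore equals $Q(0)+O(1/n)$.

Integrating (3.6) shows that $U_y$ shifts $x^\mu$ by $y^\mu\cos p_\mu$, up to an error that tends to zero. Also $\tau(Q(a))\to\hat a_{00}$. The limit is thus the average over $(x,p)$ of these pull-backs. For almost every $p$ the affine map is invertible, so almost every member is $h^*g$ in linearly rescaled coordinates. The last assertion of (c) follows from (2.4). ∎

Part (b) places no restriction on the topology or the symmetries of $\mathcal M$. It covers, for example, every compact region of the Kerr space-time or of a gravitational wave, and the whole of any closed Einstein manifold. In Euclidean signature the analytic case always applies, because Riemannian Einstein metrics are analytic in harmonic coordinates [18].

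The solutions in (b) and (c) have $\Psi=0$, so they also solve the BF model without the last term of (3.1). That term is needed for the converse. Without it, and with $\Lambda=0$, one could take $P=\omega=\Phi=0$ and $B_{ab}=\Sigma_{ab}$ with arbitrary noncommuting matrices $e^a_\mu$.

We end this section by showing that quasi-analyticity cannot be weakened.

**Theorem 4.** *Let $\Lambda=0$, and let $m$ be a weight that is not quasi-analytic. Then (3.1) has a large $N$ solution of class $m$ no subsequence of which converges to an ensemble.*

*Proof.* Form a product of one-dimensional Denjoy–Carleman bump functions and convolve it with a narrow smooth bump. After rescaling, this gives $\chi\ne0$ on the torus of period $2\pi$, supported near $0$, whose first derivatives obey bounds of class $m$ and satisfy $|\partial_0\chi|<1$. Let $z=(\pi,0,\dots,0)$. Using Pauli matrices, define the $2\times2$ matrix valued fields
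$$e^a=dx^a+\delta^a_0\,d\big(\chi(x)\sigma_1+\chi(x-z)\sigma_3\big),\qquad B_{ab}=\Sigma_{ab},\qquad\omega=\Phi=0 .$$

Near any point at most one Pauli matrix occurs, and on each of its eigenlines the fields describe flat space. Hence $C^A$ and $\mathcal E_I$ vanish pointwise. Apply the Toeplitz construction to the matrix entries, with $\Psi=0$. By (2.11) and Theorem 1, the result is a large $N$ solution of class $m$.

For $x$ near $0$, however, the values of $e^0_0$ at $x$ and $x+z$ have the commutator $(\partial_0\chi)^2[\sigma_1,\sigma_3]$. Therefore $\|[e^0_0,U_ze^0_0]\|_2$ has a positive limit, which is incompatible with (2.7). ∎

## 4. Generalization with higher curvature and matter

The family of actions in [3] contains any number of factors $X$, and the local translation symmetry holds when this number is even. Only the case of two factors was related to gravity there. The other even cases also have a gravitational meaning. For real couplings $\lambda_k$, consider
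$$S=\mathrm{Re}\,\mathrm{Tr}\sum_{0\le2k<D}\frac{4^k\lambda_k}{(2k)!}\left\langle X^{2k}\,\Sigma_{a_1\cdots a_{2k}}\gamma^{a_1\cdots a_{2k}}\right\rangle+\mathrm{Tr}\,\Psi_{AA'}C^AC^{A'},\tag{4.1}$$
where the $\phi^I$ are the components of $e$ and $\omega$.

By (3.2), the commutative image of $X^{2k}$ has Clifford degree at most $2k$. Its part of degree $2k$ is
$$(-\tfrac14)^k\,R^{a_1a_2}\cdots R^{a_{2k-1}a_{2k}}\,\gamma_{a_1\cdots a_{2k}},$$
which does not involve $F$. Only this part contributes to (4.1), and taking the scalar part supplies a factor $(-1)^k(2k)!$. Hence
$$\ell=\sum_k\lambda_k\,R^{a_1a_2}\cdots R^{a_{2k-1}a_{2k}}\,\Sigma_{a_1\cdots a_{2k}},\tag{4.2}$$
which is the first-order Lovelock Lagrangian [19].

Yang–Mills matter is included by adjoining to the $\phi^I$ the components of a connection $A^i$, with curvature $H^i$, and of zero-forms $f^i_{ab}=-f^i_{ba}$. We add to $L$ the symmetrically ordered version of
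$$-\tfrac12f^{i\,ab}H^i\,\Sigma_{ab}+\tfrac14f^{i\,ab}f^i_{ab}\,\Sigma .\tag{4.3}$$
Where $e$ is invertible, the $f$ equation gives $f^i_{ab}=H^i_{ab}$, and (4.3) reduces to the usual Yang–Mills Lagrangian.

Theorems 1 and 2 apply to these models as they stand. Their quasi-analytic large $N$ limits are thus exactly the ensembles of solutions of first-order Lovelock gravity coupled to Yang–Mills theory, including any solutions with torsion.

The constructions in Theorem 3(b) and (c) also carry over. The field equations are again covariant equations between forms, built from $d$ and the exterior product. They hold on the fibre product of the frame bundle with the gauge bundle, and they survive every pull-back. In the proofs one replaces $\mathcal F$ by a component of this fibre product.

## 5. Discussions

We have shown that the strategy proposed in [3], of making gravity the general solution by means of a multiplier term, can be carried out for matrices in every dimension $D\ge3$. The outcome is general relativity with its local degrees of freedom, where [3] obtained the action at a single point. The action imposes only the finitely many conditions (2.1). Commutativity of all higher derivatives and the existence of smooth classical fields are then derived, and Theorems 2 and 4 give the exact growth condition for the latter.

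The results have definite limits. They are classical, and they concern the model (3.1), not the IIB model. They classify the limits of the fields $\phi^I$, while the multipliers $\Psi$ decouple and remain undetermined. Diffeomorphism and local Lorentz covariance belong to the limiting equations and are not claimed at finite $N$. As in [14], the vielbein is allowed to degenerate. A manifold is represented by a folded covering from a torus, and the traces record the pulled-back geometry but not the covering map itself.

The main open problem is quantum mechanical: whether the matrix integral is dominated by regular configurations, and how it weights the different ensembles. The relation to the Casson invariant suggested in [3] belongs to the same problem and has not been addressed here.
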